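\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\Exp}{E}
\DeclareMathOperator{\poly}{poly}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Basing One-Way Functions on NP-Hardness\\ with Two Rounds of Adaptivity, Relative to an Oracle}
\author{Claude}
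\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-adaptive black-box reduction cannot base one-way functions, or the average-case hardness of $\NP$, on $\NP$-hardness unless $\coNP\subseteq\NP/\!\poly$ (Bogdanov and Trevisan, FOCS 2003; Akavia et al., STOC 2006). The proofs simulate the reduction by an Arthur--Merlin protocol, and they hold relative to every oracle. Whether they extend to adaptive reductions is a long-standing question.

We show that no relativizing argument extends them, even to two rounds of queries. We construct an oracle relative to which $\coNP\not\subseteq\NP/\!\poly$, and yet $\SAT$ has a two-round reduction to inverting an injective function on average. It also has a two-round reduction to deciding an $\NP$ language on average.
\end{abstract}

\tableofcontents

\section{Introduction}

Does the worst-case hardness of $\NP$ imply that one-way functions exist? The direct way to prove this is a black-box reduction: an efficient algorithm that decides $\SAT$ on every input, given any oracle that inverts a fixed function $f$ on most inputs. One can ask the same for an oracle that decides an $\NP$ language on most inputs.

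The known negative results turn such a reduction into an Arthur--Merlin protocol for the complement of $\SAT$. The prover plays the oracle. The verifier keeps it honest with protocols that sample queries and certify their probabilities \cite{GS86,BT06,AGGM06,HMX10}. For general $f$, this has only been achieved for \emph{non-adaptive} reductions, whose queries the verifier can sample on its own. Once a query depends on earlier answers, its distribution is in the hands of the prover.

Holenstein and K\"unzler \cite{HK13a} studied sampling from a distribution held by the prover. They obtained a one-sided guarantee on the probabilities and showed that a two-sided one is impossible in that generality. In a companion paper \cite{HK13b} they single out the following as an important open problem.

\begin{quote}
\textbf{Question:} Does an \emph{adaptive} worst-case to average-case reduction for $\NP$ imply $\coNP\subseteq\NP/\!\poly$?
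\end{quote}

\subsection{Contributions of this Paper}

We give a negative answer relative to an oracle. The oracle has two properties.

\begin{quote}
\textbf{Reduction:} $\SAT$ reduces to inverting an injective function on average, and to deciding an $\NP$ language on average. Both reductions ask their queries in two rounds.
\end{quote}
\begin{quote}
\textbf{No collapse:} $\coNP\not\subseteq\NP/\!\poly$. In particular, $\coNP\not\subseteq\AM$.
\end{quote}

With one round the two properties contradict each other relative to every oracle. So we determine exactly how much adaptivity the results of \cite{BT06,AGGM06} can tolerate under relativization. No improvement of the sampling protocols can handle a second round, as long as it uses the reduction and the function only as subroutines.

\subsection{Related Work}

\paragraph{Non-adaptive reductions.}
Feigenbaum and Fortnow \cite{FF93} showed that a non-adaptive random self-reduction for an $\NP$-complete problem implies $\coNP\subseteq\NP/\!\poly$. Bogdanov and Trevisan \cite{BT06} proved the same for all non-adaptive worst-case to average-case reductions. For reductions to inverting a function, Akavia et al.\ \cite{AGGM06} strengthened the conclusion to $\coNP\subseteq\AM$. Hirahara \cite{Hir18} gave a worst-case to average-case reduction within $\NP$ that is not black-box. We refer to \cite{GHL26} for a recent account of the area.

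\paragraph{Adaptive reductions.}
Here collapses are known for restricted primitives. Bogdanov and Brzuska \cite{BB15} treat functions whose preimage sizes can be verified in $\AM$, proving a claim that had been retracted from \cite{AGGM06}. Haitner, Mahmoody and Xiao \cite{HMX10} use a sampling protocol to treat reductions with constantly many rounds, for primitives that can be broken by finding collisions. For general one-way functions, Mahmoody and Xiao \cite{MX10} show that a reduction would make $\SAT$ checkable, which is not known to imply a collapse. Adaptive and non-adaptive random self-reductions were separated in \cite{FFLS94}, but that work does not address the consequence for $\coNP$.

\paragraph{Relativized worlds.}
Watson \cite{Wat12} gave an oracle relative to which $\NP$ has no worst-case to average-case reduction. Impagliazzo \cite{Imp11} gave one relative to which $\NP$ is hard in the worst case and easy on average. These results show that constructing a reduction requires non-relativizing techniques. Ours shows that deriving the usual collapse from an adaptive reduction requires them too.

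\paragraph{Techniques.}
Encoding the answers to short $\NP$ questions at longer oracle strings goes back to \cite{BGS75}. We also use the switching lemma \cite{Has86}, interpolation in the style of the Margulis--Russo formula (see \cite{OD14}), and the random-order argument of Paturi, Pudl\'ak and Zane \cite{PPZ99}. To deal with advice we fix a small part of the oracle, in the spirit of Unruh's presampling \cite{Unr07}.

\section{Preliminaries}

\subsection{Notation and Definitions}

We write $[q]=\{1,\dots,q\}$. For an oracle $O$, the $\NP^O$-complete language $\SAT^O$ consists of the satisfiable circuits with $O$-gates. Descriptions of circuits can be padded. A circuit described by $\ell$ bits has at most $\ell$ oracle gates, each with at most $\ell$ inputs.

An oracle $A$ \emph{inverts $f$ with error $\delta(\cdot)$} if for every length $\nu$ we have $f(A(f(v)))=f(v)$ for all but a $\delta(\nu)$ fraction of $v\in\bits^\nu$. It \emph{decides $L$ with error $\delta(\cdot)$} if for every $\nu$ it agrees with $L$ on all but a $\delta(\nu)$ fraction of $\bits^\nu$.

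\begin{definition}[Two-round reduction]
A two-round reduction is a probabilistic polynomial-time machine $R^{O,A}$ that sends a list of queries to $A$, receives the answers, and then does so once more. It may query $O$ at any time.
\end{definition}

\subsection{Two Lemmas on DNFs}

The \emph{width} of a DNF is an upper bound on the size of its terms. A $p$-random restriction leaves each bit free with probability $p$ and fixes the others uniformly. H\aa stad's switching lemma \cite{Has86} (see \cite[Section~4.4]{OD14}) states that a DNF of width $w$ has decision tree depth at least $B$ under such a restriction with probability at most $(5pw)^B$. A set of bits is a \emph{sensitive block} at an input if flipping these bits changes the function's value.

\begin{lemma}[Few sensitive blocks]\label{lem:blocks}
For a DNF of width $w\ge1$ and an integer $B\ge1$, a uniform input has $4B(10w)^6$ disjoint sensitive blocks of size at most $6$ with probability at most $2^{1-B}$.
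\end{lemma}

\begin{proof}
Free each bit of the input with probability $p=1/(10w)$. If the blocks exist, the expected number of them that are entirely free is at least $4B$. By Chebyshev's inequality, at least $B$ are free with probability at least $1/2$. The restricted function then has decision tree depth at least $B$, and this has probability at most $2^{-B}$.
\end{proof}

Let $H_m\subseteq\bits^m\times\bits^m$ be the following random set. Independently for each $x$, with probability $1/2$ it contains no pair $(x,v)$, and we call $x$ \emph{empty}. Otherwise it contains one such pair, with $v$ uniform. A family of Boolean values $(F_x)_{x\in\bits^m}$ \emph{$\gamma$-succeeds} if $F_x=0$ for all non-empty $x$, and $F_x=1$ for at least $\gamma2^m$ strings $x$.

\begin{lemma}[Emptiness is hard to certify]\label{lem:ppz}
A fixed family of DNFs of width $w\le 2^m/3$ in the membership bits of $H_m$ $\gamma$-succeeds with probability at most $(2/3)^{\gamma2^m/(w+1)}$.
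\end{lemma}

\begin{proof}
Reveal $H_m$ one string $x$ at a time, in some order. Call $x$ \emph{forced} if $F_x$ has a term whose literals about $x$ are all negative, and whose other literals concern earlier strings and are true. A forced $x$ \emph{obeys} if it is empty or if its pair $(x,v)$ is named in the first such term. Given the past, this has probability at most $1/2+w/2^{m+1}\le2/3$. If $K$ is the number of forced strings, it follows that
\[
\Exp\bigl[(3/2)^K\cdot\mathbf 1[\text{all forced strings obey}]\bigr]\le1 .
\]
Suppose the family $\gamma$-succeeds. Then all forced strings obey, since otherwise $F_x=1$ for a non-empty $x$. In a uniformly random order, each $x$ with $F_x=1$ is forced with probability at least $1/(w+1)$. Averaging over the order and applying Jensen's inequality gives the bound.
\end{proof}

\section{The Oracle Separation}

\subsection{Informal Theorem Statement and Discussion}

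\begin{theorem}[Informal]
Relative to some oracle, an injective one-way function can be based on $\NP$-hardness by a two-round reduction, although $\coNP\not\subseteq\NP/\!\poly$.
\end{theorem}

\paragraph{Remark 1: Two rounds are needed.}
The protocols of \cite{BT06,AGGM06} use the reduction, the function and the $\NP$ verifier only as subroutines. Hence a one-round reduction gives $\coNP^O\subseteq\NP^O/\!\poly$ for every $O$.

\paragraph{Remark 2: Injectivity does not help the verifier.}
Every string has zero or one preimage under our function, and a preimage can be exhibited. What is missing for the theorem of \cite{BB15} to apply is only a proof that a string has no preimage.

\paragraph{Remark 3: Strong one-wayness.}
We state the theorem for inverters with inverse polynomial error. Yao's amplification \cite{Yao82} (see \cite[Section~2.3]{Gol01}) builds such an inverter from one that inverts a direct product of $f$ with any inverse polynomial probability. It is non-adaptive and preserves injectivity. Our analysis also covers randomized inverters, so this gives two-round reductions for a strong one-way function as well.

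\paragraph{Remark 4: What we do not show.}
We give no reduction in the unrelativized world, and we do not exclude a non-relativizing proof of the collapse. We also leave open whether the polynomial hierarchy can be made infinite relative to such an oracle.

\subsection{Technical Overview}

This subsection is informal, and the proofs do not rely on it.

\paragraph{A first attempt.}
Let $\cL$ be the image of a random injective function, containing half of a set $\cY$. To encode a bit $b$, publish $|\cY|/2$ independent \emph{entries}. They are uniform in $\cY$ if $b=0$ (\emph{type 0}) and uniform in $\cL$ if $b=1$ (\emph{type 1}). An inverter reveals $b$, since we can ask it for preimages of a few entries. This reduction is non-adaptive, and indeed $b=0$ has an Arthur--Merlin proof. The entries cover more of $\cY$ in that case, so the verifier picks random strings and the prover shows where they occur.

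\paragraph{Locking the entries.}
To defeat this protocol we put the entries into \emph{rows} and lock each row with $q$ inversion problems. Most rows are \emph{poor}: the lock has one key, and behind it is one entry of type $b$. In a \emph{rich} row each problem can be solved in two ways. The resulting $2^q$ keys lead to a huge number of entries of both types.

The reduction picks a random row, opens it in the first round, and tests the entry in the second. It mostly sees poor rows. In the protocol above, however, the prover picks the row, and it can find any string in a rich one. To object, the verifier would need a proof that certain strings have no preimage.

\paragraph{Ruling out all protocols.}
One \emph{level} of the oracle encodes the answers $b_\varphi$ to all $\SAT$ instances $\varphi$ of some length, using the same rows and the same $\cL$. A nondeterministic computation is a DNF in the values of the oracle. We compare the level with an \emph{ideal model} in which all entries of poor rows have type 1. If $b_\varphi=0$, half of the entries for $\varphi$ are \emph{poisoned}: a certificate may use such an entry, or evidence that it lies in $\cL$, but not both. In this model, changing $b_\varphi$ from $0$ to $1$ can only help the prover.

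We show that a DNF behaves alike in both models. Suppose that it needs an entry $y$ of a poor row. Then it would almost surely accept if the row were rich, because one key among $2^q$ is rarely essential. By the switching lemma, few rows have this property. So $y$ is one of few random strings, and it is unlikely to be among the few strings whose membership in $\cL$ matters to the rest of the DNF. We can therefore move $y$ into $\cL$ and poison it without being noticed.

\paragraph{Self-reference and advice.}
Instances of $\SAT^O$ can query the encodings of shorter instances. In the ideal model we are left with a monotone DNF in the bits $b_\varphi$, and each condition $b_\varphi=1$ is itself a DNF in the lower levels. This lets us remove the levels one by one.

For a union bound over circuits we must control events of probability $2^{-\poly}$, which is far below the error of the comparison above. We achieve this by estimating the probability that a DNF rejects with small \emph{relative} error. Such an estimate holds once a small random part of the oracle is erased.

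\subsection{Theorem Statement}

\begin{theorem}[Main Theorem]\label{thm:main}
There are an oracle $O$, an injective function $f$ computable in polynomial time with oracle $O$, a language $L\in\NP^O$, and two-round reductions $R_1,R_2$ such that the following holds for $\delta(\nu)=1/(1600\nu^3)$.
\begin{enumerate}[(i)]
\item If $A$ inverts $f$ with error $\delta$, then $R_1^{O,A}$ decides $\SAT^O$ on every input with probability at least $2/3$.
\item If $A$ decides $L$ with error $\delta$, then $R_2^{O,A}$ decides $\SAT^O$ on every input with probability at least $2/3$.
\item $\coNP^O\not\subseteq\NP^O/\!\poly$.
\end{enumerate}
\end{theorem}

\subsection{The Oracle and the Reduction}

\paragraph{Parameters.}
The oracle consists of independent sets $H_m$ for all $m$, distributed as above, and of levels $j=1,2,\dots$. Level $j$ has the parameters
\[
\ell=\ell_j=2^{2^j},\qquad n=n_j=128\ell,\qquad N=2^n,\qquad q=4n-1 .
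\]
We let $\Phi=\bits^\ell$, $\cZ=\bits^n$ and $\cY=\bits^{n+1}$. Thus $|\Phi|=N^{1/128}$ and $2^q=N^4/2$. We regard $\{0\}$, $[q]$ and $\Phi$ as disjoint sets.

\paragraph{One level.}
Given $b\in\bits^\Phi$, a level is sampled as follows. All choices are independent, and we put $b_i=0$ for $i\in[q]$.

\begin{itemize}
\item[] \textbf{The frame:} For each $c\in\{0\}\cup[q]\cup\Phi$, pick a uniform bijection $\pi_c:\cY\to\cZ\times\bits$.

\item[] \textbf{The pairs:} For $u\in\cZ$, the strings $\pi_0^{-1}(u,0)$ and $\pi_0^{-1}(u,1)$ form the \emph{pair} $u$. Pick a uniform bit $\lambda_u$ and let $h_0(u)=\pi_0^{-1}(u,\lambda_u)$. Let $\cL$ be the image of $h_0$. For $y\in\cY$, let $y^+$ be the member of its pair that lies in $\cL$.

\item[] \textbf{The rows:} Each \emph{row} $z\in\cZ$ is \emph{rich} with probability $1/8$, and \emph{poor} otherwise. For $c\in[q]\cup\Phi$ pick a uniform bit $\theta_{c,z}$. If $\pi_c(x)=(z,a)$, let
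\[
h_c(x)=\begin{cases}(z,a)&\text{if $z$ is rich or $a=\theta_{c,z}\oplus b_c$,}\\ \bot&\text{otherwise.}\end{cases}
\]

\item[] \textbf{The entries:} An \emph{address} $(\varphi,r,x_1,\dots,x_q)\in\Phi\times\cY^{q+1}$ is \emph{valid} if for some row $z$ we have $h_\varphi(r)=(z,a)$ and $h_i(x_i)=(z,\kappa_i)$ for all $i\in[q]$. Its \emph{key} is $\kappa\in\bits^q$ and its \emph{type} is $a\oplus\theta_{\varphi,z}$. For each valid address pick a uniform \emph{sample} $y\in\cY$. The value of $g$ at this address is $y$ if the type is $0$, and $y^+$ if it is $1$. At invalid addresses $g$ is $\bot$.
\end{itemize}

A poor row has exactly one valid address for each $\varphi$, and its type is $b_\varphi$. We call the value of $g$ there the \emph{$\varphi$-entry} of the row.

\paragraph{The oracle.}
$O$ answers membership queries to the sets $H_m$. It also gives bitwise access to the functions $h_c$ and $g$ of each level, and to nothing else. Queries to $H_m$ have length at least $2m$, and queries to level $j$ have length at least $n_j$. At level $j$ we let $b_\varphi=1$ if and only if $\varphi\in\SAT^O$. This is well defined, because a circuit of $\ell_j$ bits cannot query level $j$ or any higher level.

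\paragraph{The function and the language.}
Identify $\cZ\times\bits$ with $\cY$. For this paragraph and the next, regard $h_0$ as a function on $\cY$ that maps $u0$ to $h_0(u)$ and $u1$ to $\bot$. The pairs $(c,x)\in\{0,\dots,q\}\times\cY$ are exactly the strings of length $\log_2(4n)+n+1$. On them we let
\[
f(c,x)=\begin{cases}(1,c,h_c(x))&\text{if }h_c(x)\ne\bot,\\ (0,c,x)&\text{otherwise.}\end{cases}
\]
On other inputs, $f$ acts on the longest prefix that has such a length and copies the rest. If there is no such prefix, it prepends a $0$. So $f$ is injective and stretches its input by one bit.

The triples $(c,y,i)\in\{0,\dots,q\}\times\cY\times[2n]$ are also exactly the strings of one length. We put $(c,y,i)$ into $L$ if $i\le n+1$ and some $x$ with $h_c(x)=y$ has $i$th bit $1$. The language $L$ contains no other strings.

\paragraph{The reduction.}
A \emph{puzzle} is a pair $(c,y)$ with $0\le c\le q$ and $y\in\cY$ in the image of $h_c$. To \emph{ask for} $(c,y)$, the reduction $R_1$ queries the inverter on $(1,c,y)$. The reduction $R_2$ queries $(c,y,i)$ for all $i\le n+1$ in parallel. Either way it obtains a candidate preimage, which it checks using $O$.

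The input $\varphi$ is padded to the next length $\ell_j$. One \emph{trial} proceeds as follows.
\begin{itemize}
\item[] \textbf{Setup:} Pick $r\in\cY$ uniformly. Fail if $h_\varphi(r)=\bot$. Otherwise let $(z,a)=h_\varphi(r)$.
\item[] \textbf{Round 1:} For all $i\in[q]$, ask for $(i,(z,0))$ and $(i,(z,1))$. Let $x_i$ be a correct preimage of one of the two, and fail if there is none.
\item[] \textbf{Round 2:} Let $y=g(\varphi,r,x_1,\dots,x_q)$ and ask for $(0,y)$. Succeed if the answer is a correct preimage.
\end{itemize}
The reduction runs a sufficiently large constant number of trials in parallel. It accepts if at least a $0.39$ fraction of them succeed.

\subsection{Analysis of the Construction}

A \emph{fact} about a level is a statement of one of the forms
\[
h_0(u)=y,\qquad h_c(x)=(z,a),\qquad h_c(x)=\bot,\qquad g(\text{address})=y,
\]
where $c\ne0$ and $y\in\cY$. We call the last two \emph{$\bot$-facts} and \emph{$g$-facts}, and we call $y$ the \emph{output} of the first and the last. A \emph{term} is a set of facts, and a DNF is a set of terms. We fix an order on all terms.

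If an address is invalid, at most two facts show this. Hence a nondeterministic circuit with at most $S$ oracle gates, on a fixed input, is a DNF of width $2S$ in facts about the levels and literals about the sets $H_m$.

Below, parameters said to be at most $\poly(n)$ are bounded by an arbitrary fixed polynomial, and $n$ is sufficiently large. The theorem follows from two lemmas.

\begin{lemma}[Correctness]\label{lem:correct}
With probability $1$ over $O$, the following holds for all but finitely many levels. For every $\varphi\in\Phi$ and every $A$ as in part (i) or (ii), a trial succeeds with probability at least $0.42$ if $b_\varphi=1$, and at most $0.36$ if $b_\varphi=0$.
\end{lemma}

\begin{lemma}[Removing a level]\label{lem:remove}
Let $\gamma\in(0,1)$ be constant, and let $w,s,\log|\cI|\le\poly(n)$. There are $s'\le\poly(n)$ and a random map $T\mapsto T^*$, whose distribution does not depend on $b$, with the following properties.

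Each term $T$ of at most $w$ facts is mapped either to \emph{false} or to a conjunction of at most $w$ conditions of the form $b_\varphi=1$. Write $F^*=\bigvee_{T\in F}T^*$. For every $b$ and all DNFs $F'$ and $(F_x)_{x\in\cI}$ of width $w$, if
\[
\Pr_{\text{level}}\Bigl[F'=0\ \text{ and }\ \Exp_{x\in\cI}F_x\ge\gamma\Bigr]\ge2^{-s},
\]
then
\[
\Pr_{\text{map}}\Bigl[(F')^*(b)=0\ \text{ and }\ \Exp_{x\in\cI}F_x^*(b)\ge\gamma/20\Bigr]\ge2^{-s'} .
\]
\end{lemma}

\subsubsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that a random $O$ works with probability $1$. Parts (i) and (ii) follow from Lemma~\ref{lem:correct} and Hoeffding's inequality, with the answers for finitely many levels built into the reductions.

For (iii), consider the language of all empty strings, which is in $\coNP^O$. Fix a constant $d$ and a polynomial $s(m)$. We claim that for large $m$, every fixed nondeterministic oracle circuit of size $m^d$ on $m$-bit inputs $\frac14$-succeeds with probability less than $2^{-s}$.

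Suppose not. The levels with $\ell_j<m$ and the sets $H_{m'}$ with $m'\ne m$ are jointly independent of $H_m$. Fix them so that the success probability remains at least $2^{-s}$. The other levels that the circuit can query satisfy $m\le\ell_j\le m^d$. There are at most $1+\log_2d$ of them, and $m\le n_j\le\poly(m)$ for each. We remove them from the top down, maintaining the following invariant.
\begin{quote}
There is a fixed family $(F_x)$ of DNFs of width $w\le\poly(m)$, over $H_m$ and the remaining levels, that $\gamma$-succeeds with probability at least $2^{-s}$. Here $\gamma>0$ is constant and $s\le\poly(m)$.
\end{quote}

Consider the top remaining level $j$. With probability at least $2^{-s-1}$ over $H_m$ and the lower levels, the conditional success probability is at least $2^{-s-1}$. Each such choice determines $b$ and turns the $F_x$ into DNFs over level $j$. Apply Lemma~\ref{lem:remove}, with $F'$ the disjunction of $F_x$ over the non-empty $x$.

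The distribution of the map is the same for all these choices. So if we apply it to the level-$j$ part of every term, the resulting family $\gamma/20$-succeeds with probability $2^{-\poly(m)}$. Fix the map by averaging. Now replace each condition $b_\varphi=1$ by the DNF of width $2\ell_j$ which expresses that $\varphi$ is satisfiable, and multiply out. This restores the invariant with one level less.

When no level remains, the invariant contradicts Lemma~\ref{lem:ppz}. This proves the claim.

There are $2^{\poly(m)}$ circuits of size $m^d$. For a suitable $s$, the probability that any of them $\frac14$-succeeds is therefore at most $2^{-m}$. A circuit that decides the language does $\frac14$-succeed, unless fewer than $2^m/4$ strings are empty, which has probability $2^{-\Omega(2^m)}$. The Borel--Cantelli lemma, applied for each $d$, gives (iii).
\end{proof}

\subsubsection{Proof of correctness}

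\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Call a level \emph{good} if the following hold.
\begin{enumerate}[(a)]
\item At most $(1/8+0.01)N$ rows are rich.
\item For each $\varphi$ with $b_\varphi=0$, at most $(7/16+0.01)N$ poor rows have their $\varphi$-entry in $\cL$.
\item For each $\varphi$, no string is the $\varphi$-entry of more than $n$ poor rows.
\end{enumerate}
By Hoeffding's inequality, (a) and (b) fail with probability $2^{-\Omega(N)}$. Condition (c) fails with probability at most $2N|\Phi|\binom Nn N^{-n}\le2N|\Phi|/n!$. So with probability $1$ all but finitely many levels are good. Fix a good level.

Among the $2N$ choices of $r$, one leads to each poor row and two lead to each rich row. A trial can only succeed if $y\in\cL$. So if $b_\varphi=0$, the success probability is at most
\[
\tfrac12\bigl(7/16+0.01+2(1/8+0.01)\bigr)<0.36 .
\]

Now let $b_\varphi=1$. The relevant input length of $f$ has $8nN$ strings, and that of $L$ has $16n^2N$. Both lengths are at least $n$. Hence $A$ gives a wrong answer for at most $16n^2N\delta(n)=N/(100n)$ puzzles. A poor row leads to success unless one of its $q$ puzzles, or the puzzle of its $\varphi$-entry, is answered wrongly. By (c), each wrong answer spoils at most $n$ poor rows. The success probability is thus at least $\frac12(7/8-0.01-0.01)>0.42$.
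\end{proof}

\subsubsection{Removing a level: the real and the ideal model}\label{sec:models}

Fix $b$ and a frame, and let $\sigma=N^{-1/128}$. We first describe the remaining randomness in a more convenient form.

\paragraph{Configurations.}
A \emph{cell} is an element $e=(\varphi,z)$ of $\Phi\times\cZ$. A \emph{configuration} $X$ consists of the following independent variables:
\begin{itemize}
\item the bits $\lambda_u$ and $\theta_{c,z}$;
\item three uniform bits for each row, which is rich if all three are $1$;
\item for each row, a \emph{table} with one uniform sample for each $(\varphi,a,\kappa)$, used if the row is rich;
\item for each cell $e$, a uniform sample $y_e$, used if its row is poor;
\item for each row and each cell, a \emph{flag} that is set with probability $\sigma$.
\end{itemize}
If the flags are ignored, this generates the level with the correct distribution.

Let $c\neq0$ and $\pi_c(x)=(z,a)$. A fact about $h_c(x)$ \emph{belongs to} row $z$, and if $c\in\Phi$ it also belongs to the cell $(c,z)$. A $g$-fact with address $(\varphi,r,\dots)$ belongs to the same row and cell as the facts about $h_\varphi(r)$. A fact is \emph{erased} if its row is flagged, or if its row is poor and its cell is flagged.

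A term is \emph{generic} if
\begin{enumerate}[({G}1)]
\item its outputs do not include both strings of a pair, and
\item no row contains both a $\bot$-fact and a $g$-fact of the term.
\end{enumerate}

\paragraph{Freezings.}
A \emph{freezing} $\alpha$ names some pairs, some rows, and some cells and table positions within these rows. They are called \emph{frozen}, and their total number is the \emph{size} of $\alpha$. The freezing assigns values to the following variables:
\begin{itemize}
\item $\lambda_u$ for each frozen pair;
\item the three bits, the flag and $\theta_{1,z},\dots,\theta_{q,z}$ for each frozen row;
\item $\theta_{\varphi,z}$, $y_e$ and the flag for each frozen cell $e=(\varphi,z)$;
\item the sample at each frozen table position.
\end{itemize}
Conditioned on $\alpha$, all other variables keep their independent distributions.

\paragraph{The models.}
A \emph{model} is given by a set $\Lambda$ of unfrozen cells and a graph $\Gamma$ on the unfrozen cells. A cell $e=(\varphi,z)\in\Lambda$ in a poor row behaves as if $b_\varphi$ were $1$. That is, $h_\varphi$ is defined on the string with $a=\theta_{\varphi,z}\oplus1$, and the entry has type $1$ and value $y_e^+$. Such a cell is \emph{poisoned} if $b_\varphi=0$ and $y_e\notin\cL$.

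\emph{Evidence for $y$} means an $h_0$-fact with output $y$, or a $g$-fact of type $1$ with output $y$. A term is \emph{accepted} if it is generic, its facts are true and not erased, and it respects two rules.
\begin{enumerate}[({R}1)]
\item It has no two $g$-facts with the same output whose cells lie in poor rows and are adjacent in $\Gamma$.
\item If it contains the $g$-fact of a poisoned cell, it contains no other evidence for that output.
\end{enumerate}
In a model, a DNF has value $1$ if one of its terms is accepted. The \emph{real model} has $\Lambda$ and $\Gamma$ empty. In the \emph{ideal model}, $\Lambda$ contains all unfrozen cells and $\Gamma$ is complete.

\begin{lemma}[Real versus ideal]\label{lem:convert}
Let $w$, $B$ and the size of $\alpha$ be at most $\poly(n)$, and let $G$ be a DNF of width $w$. Let $P_{\rm real}$ and $P_{\rm ideal}$ be the probabilities that $G=0$ in the two models, conditioned on $\alpha$. Then
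\[
|P_{\rm ideal}-P_{\rm real}|\le N^{-1/3}P_{\rm real}+2^{-B}.
\]
\end{lemma}

We prove this in Section~\ref{sec:details}, and first show how it is used.

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Write $\mu=\Exp_{x\in\cI}F_x$. We may assume that $s$ is an integer.

\medskip\noindent\emph{Step 1: Passing to the real model.}
Fewer than $N/2$ rows are poor with probability $2^{-\Omega(N)}\le2^{-s-1}$. Condition on functions $h_c,g$ for which at least $N/2$ rows are poor, $F'=0$ and $\mu\ge\gamma$. Part of the frame is still random.
\begin{itemize}
\item The pairs form a uniform matching between $\cL$ and $\cY\setminus\cL$. This is because the distribution of $g$ depends on the pairs and the bits $\lambda_u$ only through $\cL$.
\item For each $c\ne0$, the strings with $h_c(x)=\bot$ are assigned to the poor rows by a uniform bijection.
\end{itemize}
The flags are independent of all this. So a fixed true term fails to be accepted with probability at most $w^2/N+2w^2/N+2w\sigma\le1/4$.

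Apply this to the first true term of each $F_x$ with $F_x=1$. By Markov's inequality, at least half of these terms are accepted with probability at least $1/2$. False terms are never accepted. Thus in the real model, with a random frame, $F'=0$ and $\mu\ge\gamma/2$ hold with probability at least $2^{-s-2}$.

Let $k=s+3$. For at least a $2^{-k}$ fraction of the frames, this event has conditional probability at least $2^{-k}$. Fix such a frame.

\medskip\noindent\emph{Step 2: Choosing a freezing.}
In the real model, let $a_i=\Exp[\mathbf 1[F'=0]\,\mu^i]$. Then
\[
1\ge a_0\ge a_1\ge\dots\ge a_k\ge(\gamma/4)^k ,
\]
so $a_{i+1}\ge(\gamma/4)a_i$ for some $i<k$. Pick $x_1,\dots,x_i\in\cI$ uniformly and independently. The event
\[
F'=0,\qquad F_{x_1}=\dots=F_{x_i}=1
\]
has probability $a_i$, and conditioned on it the mean of $\mu$ is at least $\gamma/4$.

Let $T_1,\dots,T_i$ be the first accepted terms of $F_{x_1},\dots,F_{x_i}$. Let $\alpha$ freeze, at their current values, the rows, cells and table positions of the facts in these terms, and the pairs of their outputs. Then $\alpha$ has size $O(kw)$, and it implies that $T_1,\dots,T_i$ are accepted.

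Partition the event according to the $x$'s, the $T$'s and $\alpha$. There are at most $2^{s_1}$ parts, with $s_1\le\poly(n)$. The parts of conditional probability below $(\gamma/8)2^{-s_1}$ contribute at most $\gamma/8$ to the mean of $\mu$. So some part has probability at least $2^{-s_2}$, with $s_2\le\poly(n)$, and conditional mean at least $\gamma/8$.

Let $G$ consist of the terms of $F'$ and, for each $l\le i$, the terms of $F_{x_l}$ that precede $T_l$. Apart from the choice of the $x$'s, our part is exactly the event that $\alpha$ holds and $G=0$. Hence, in the real model,
\[
P:=\Pr[G=0\mid\alpha]\ge2^{-s_2},\qquad \Exp_{x\in\cI}\Pr[G=0,\,F_x=1\mid\alpha]\ge\gamma P/8 .
\]

\medskip\noindent\emph{Step 3: Passing to the ideal model.}
We have
\[
\Pr[G=0,\,F_x=1\mid\alpha]=\Pr[G=0\mid\alpha]-\Pr[G\vee F_x=0\mid\alpha].
\]
By Lemma~\ref{lem:convert} with $B=s_2+n$, each probability on the right changes by at most $2N^{-1/3}P$ when we pass to the ideal model. In that model, given $\alpha$, the event $G=0$ therefore has probability at least $P/2$. Conditioned on it, the mean of $\mu$ is at least $\gamma/10$. Since $\mu\le1$ and $G$ includes $F'$,
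\[
\Pr_{\rm ideal}\bigl[F'=0,\ \mu\ge\gamma/20\mid\alpha\bigr]\ge(\gamma/40)\,2^{-s_2}.
\]

\medskip\noindent\emph{Step 4: The map.}
A freezing of size $O(kw)$, together with the bits $b_\varphi$ of its frozen cells, can be described by $s_3\le\poly(n)$ bits. The map picks a random frame and a uniform string of length $s_3$, which it reads as such a description. It uses the empty freezing if the string is malformed. It then samples the unfrozen variables.

In the ideal model, with the guessed bits used for the frozen cells, $b$ affects only rule (R2). If $T$ fails any other requirement for acceptance, let $T^*$ be false. Otherwise, consider the unfrozen cells $e=(\varphi,z)$ in poor rows such that $y_e\notin\cL$, and such that $T$ contains the $g$-fact of $e$ and other evidence for its output. Let $T^*$ be the conjunction of the conditions $b_\varphi=1$ over these cells.

If the guessed bits are correct, then $T^*(b)=1$ exactly when $T$ is accepted in the ideal model. So the conclusion of the lemma holds with probability at least $2^{-k}\cdot2^{-s_3}\cdot(\gamma/40)2^{-s_2}$.
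\end{proof}

\subsubsection{Removing a level: the details}\label{sec:details}

It remains to prove Lemma~\ref{lem:convert}. All probabilities are conditioned on $\alpha$, and we put $\eta=2^{-B}N^{-4}$.

For an unfrozen cell $e$, let $X^{-e}$ be $X$ with the flag of $e$ set. Setting a flag never makes a new term accepted. For a set $\cS$ of unfrozen rows, let $X^{\cS}$ be $X$ with these rows made rich. The samples $y_e$, the flags of cells and the sets $\Lambda,\Gamma$ play no role in a rich row.

A row is \emph{critical} for $X$ if $G(X)=0$ and the row is either frozen or lies in an inclusion-minimal set $\cS$ of at most two unfrozen rows with $G(X^{\cS})=1$. A pair $u$ is \emph{sensitive} for a DNF at $X$ if it is frozen, or if flipping $\lambda_u$ changes the value of the DNF.

\begin{claim}\label{claim:few}
There is $t\le\poly(n)$ such that the following holds in every model. With probability at least $1-\eta$, at most $t$ rows are critical. For each DNF of width $w$, with probability at least $1-\eta$, at most $t$ pairs are sensitive.
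\end{claim}

\begin{proof}
Let $B'=\lceil B\rceil+6n$ and $t_0=4B'(30w)^6$. Fix all variables except the unfrozen bits $\lambda_u$. Whether a term is accepted depends only on the bits of the pairs that contain its outputs. So we have a DNF of width $w$ in uniform bits, and Lemma~\ref{lem:blocks} bounds the number of unfrozen sensitive pairs by $t_0$.

Next fix all variables except the three bits of each unfrozen row. Then $G$ is a DNF of width $3w$ in these bits. The configuration $X^{\{z\}}$ is distributed as $X$ conditioned on an event of probability $1/8$. So except with probability $(8N+1)2^{1-B'}\le\eta$, neither $X$ nor any $X^{\{z\}}$ has $t_0$ disjoint sensitive blocks of size at most $6$.

Assume this, and let $G(X)=0$. A maximal disjoint family of minimal sets covers at most $2t_0$ rows, and these rows meet every minimal set. If $\{z,z'\}$ is a minimal set of size two, then $z'$ gives a sensitive block at $X^{\{z\}}$. So each $z$ lies in at most $t_0$ minimal sets of size two. We can take $t$ to be $2t_0(t_0+1)$ plus the size of $\alpha$.
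\end{proof}

For a set $\cS$ of one or two unfrozen rows, let $D_{\cS}$ be the event that
\begin{itemize}
\item the rows of $\cS$ are poor,
\item some accepted term of $G$ has a $g$-fact in every row of $\cS$, and
\item $G(X^{\cS})=0$.
\end{itemize}
The next claim is the reason for having rich rows.

\begin{claim}\label{claim:dominate}
In every model,
$\Pr[D_{\cS}]\le w2^{-q}\cdot\Pr[G=0\mid\text{the rows of $\cS$ are flagged}]$.
\end{claim}

\begin{proof}
Fix all variables outside the rows of $\cS$ and their cells. These determine the value of $G$ when the rows of $\cS$ are flagged. If this value is $1$, then $G(X^{\cS})=1$ and $D_{\cS}$ fails. So it suffices to bound the conditional probability of $D_{\cS}$ by $w2^{-q}$.

For $z\in\cS$, let $\kappa_z=(\theta_{1,z},\dots,\theta_{q,z})$ be the key that is valid when $z$ is poor. We obtain $X'$ from $X^{\cS}$ as follows. For all $z\in\cS$ and $\varphi\in\Phi$, copy $y_{(\varphi,z)}$ to the table position $(\varphi,a,\kappa_z)$, where $a$ is the bit that is valid when $z$ is poor.

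Suppose $D_{\cS}$ holds. By (G2), the accepted term has no $\bot$-fact in the rows of $\cS$. All of its facts are therefore true and not erased in $X'$, with the same types as before. It still respects (R1) and (R2). Hence $G(X')=1$, and we let $T$ be the first term accepted in $X'$. Since $G(X^{\cS})=0$, the term $T$ contains a $g$-fact in some row $z\in\cS$ whose key is $\kappa_z$.

On the other hand, the tables of $X'$ are uniform and independent of the keys $\kappa_z$, and a rich row makes no other use of its key. So the first term accepted in $X'$ is independent of these keys. Each of its at most $w$ facts has the required key with probability at most $2^{-q}$.
\end{proof}

We move from the real to the ideal model in two stages, each with a parameter $\tau\in[0,1]$.
\begin{itemize}
\item[] \textbf{Stage 1:} $\Lambda$ is empty, and $\Gamma$ contains each possible edge independently with probability $\tau$.
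\item[] \textbf{Stage 2:} $\Gamma$ is complete, and $\Lambda$ contains each unfrozen cell independently with probability $\tau$.
\end{itemize}
In either stage, $P=P(\tau)=\Pr[G=0]$ is a polynomial in $\tau$. Its derivative is the sum, over the edges or cells, of the change in $\Pr[G=0]$ caused by including that edge or cell.

Below, sums over cells range over unfrozen cells, and $z,z'$ denote the rows of $e,e'$. We record two estimates that hold in both stages.

First, $X^{-e}$ is distributed as $X$ conditioned on an event of probability $\sigma$. Each row has $|\Phi|$ cells, and there are critical rows only if $G=0$. So Claim~\ref{claim:few} gives
\begin{equation}\label{eq:crit}
\sum_e\Pr[z\text{ is critical for }X^{-e}]\le\sigma^{-1}|\Phi|\,(tP+N\eta).
\end{equation}
Second, Claim~\ref{claim:dominate} gives
\begin{equation}\label{eq:dom}
\Pr[D_{\cS}]\le w2^{-q}\sigma^{-2}P .
\end{equation}
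This bound remains true if we fix the status of a cell in a row of $\cS$, or of an edge at such a cell. The reason is that this status is irrelevant once the rows of $\cS$ are flagged.

\begin{claim}\label{claim:stage1}
In Stage 1, $|P'|\le N^{-1/2}P+N^3\eta$.
\end{claim}

\begin{proof}
The edge $\{e,e'\}$ contributes the probability that $G=1$ without this edge and $G=0$ with it. Suppose this happens, and consider the model without the edge. Then $z$ and $z'$ are poor, and every accepted term contains $g$-facts of $e$ and $e'$ with the same output. Hence $y_e$ and $y_{e'}$ lie in the same pair, and
\[
G(X^{-e})=G(X^{-e'})=G(X^{-e,-e'})=0 .
\]

Assume that $D_{\cS}$ fails for each of the at most three non-empty sets $\cS\subseteq\{z,z'\}$ of unfrozen rows. Then $G(X^{\cS})=1$ for each of them. It follows that $z$ is critical for $X^{-e}$ and that $z'$ is critical for $X^{-e'}$. Moreover, one of $z,z'$ is critical for $X^{-e,-e'}$. Indeed, either one of them is frozen, or $\{z,z'\}$ contains a minimal set. So, possibly after exchanging $e$ and $e'$, the following event holds:
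\[
E(e,e'):\qquad z\text{ is critical for }X^{-e},\ \text{ and }z'\text{ is critical for }X^{-e,-e'}.
\]
This event depends neither on $y_e$ nor on the presence of the edge. The sample $y_e$ lies in the pair of $y_{e'}$ with probability $1/N$. Together with \eqref{eq:dom}, this gives
\[
0\le P'\le\frac1N\sum_{e\ne e'}\Pr[E(e,e')]+3(|\Phi|N)^2\,w2^{-q}\sigma^{-2}P .
\]
To bound the sum, we remove the conditioning on the flag of $e$, and then apply Claim~\ref{claim:few} and \eqref{eq:crit}:
\begin{align*}
\sum_{e\ne e'}\Pr[E(e,e')]
&\le\sigma^{-1}\sum_{e'}\sum_e\Pr[z\text{ is critical for }X,\ z'\text{ is critical for }X^{-e'}]\\
&\le\sigma^{-1}|\Phi|\sum_{e'}\bigl(t\Pr[z'\text{ is critical for }X^{-e'}]+N\eta\bigr)\\
&\le\sigma^{-2}|\Phi|^2t\,(tP+N\eta)+\sigma^{-1}|\Phi|^2N^2\eta .
\end{align*}
The claim follows, since $\sigma^{-1}=|\Phi|=N^{1/128}$, $2^q=N^4/2$ and $t,w\le\poly(n)$.
\end{proof}

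\begin{claim}\label{claim:stage2}
In Stage 2, $|P'|\le N^{-1/2}P+N^3\eta$.
\end{claim}

\begin{proof}
We have $P'=\sum_e\Delta_e$, where
\[
\Delta_e=\Pr[G=0\mid e\in\Lambda]-\Pr[G=0\mid e\notin\Lambda].
\]
Fix $e=(\varphi,z)$. The two cases coincide if $b_\varphi=1$ or if $z$ is rich, so assume $b_\varphi=0$. When $z$ is poor, we couple the two cases by flipping $\theta_{\varphi,z}$, so that the same address of $e$ is valid in both. They then differ only in the value, the type and the poisoning of the entry of $e$.

Let $G_e$ consist of the terms of $G$ that have no $g$-fact of $e$. Its value is the same in both cases and does not depend on $y_e$. For $y\in\cY$, let $C_y$ be the indicator of the following event: $z$ is poor, and if we take $e\notin\Lambda$ and $y_e=y$, then some accepted term of $G$ contains the $g$-fact of $e$ and no evidence for $y$. We make four observations, for $z$ poor.

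\begin{enumerate}[(a)]
\item If $y_e\in\cL$, then $G$ has the same value in both cases. The entry equals $y_e$ and is not poisoned. Its type matters only in terms that also contain a poisoned entry with the same value, and (R1) excludes these terms.

\item If $e\notin\Lambda$ and $y_e=y\notin\cL$, then $G=G_e\vee C_y$. This is because no evidence for $y$ is true.

\item If $e\in\Lambda$, $y_e\notin\cL$ and $y=y_e^+$, then again $G=G_e\vee C_y$. The entry equals $y$ and is poisoned, so (R2) allows its use exactly in the terms without other evidence for $y$.

\item If $u$ is the pair of $y$, then $C_y$ does not depend on $\lambda_u$. By (G1), a term that witnesses $C_y=1$ has outputs in this pair only in $g$-facts of type $0$, and these do not depend on $\lambda_u$.
\end{enumerate}

Let $\chi(y)=1$ for $y\in\cL$ and $\chi(y)=-1$ otherwise. By (a)--(c), and since $\sum_y\chi(y)=0$,
\[
\Delta_e=\frac1{2N}\sum_{y\in\cY}\Exp\bigl[\chi(y)(1-G_e)(1-C_y)\mathbf 1[z\text{ poor}]\bigr]
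=-\frac1{2N}\sum_{y\in\cY}\Exp\bigl[\chi(y)(1-G_e)C_y\bigr].
\]
Consider the configurations at which the pair $u$ of $y$ is not sensitive for $G_e$. On this set, flipping $\lambda_u$ is a measure-preserving involution. It negates $\chi(y)$, and it preserves $G_e$ and, by (d), also $C_y$. So these configurations contribute zero. Reading the average over $y$ as the choice of $y_e$, we get
\[
|\Delta_e|\le\Pr\bigl[z\text{ is poor},\ G_e=0,\ G=1,\ \text{the pair of }y_e\text{ is sensitive for }G_e\ \big|\ e\notin\Lambda\bigr].
\]

On this event, $G(X^{-e})=0$ and some accepted term has a $g$-fact in row $z$. So either $z$ is unfrozen and $D_{\{z\}}$ holds, or $z$ is critical for $X^{-e}$. Criticality for $X^{-e}$ depends neither on $y_e$ nor on whether $e\in\Lambda$. The set of pairs that are sensitive for $G_e$ does not depend on $y_e$ either. By Claim~\ref{claim:few} and \eqref{eq:dom},
\[
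|\Delta_e|\le\frac tN\Pr[z\text{ is critical for }X^{-e}]+\eta+w2^{-q}\sigma^{-2}P .
\]
Summing over the at most $|\Phi|N$ cells and using \eqref{eq:crit} gives
\[
|P'|\le\frac{t|\Phi|}{\sigma N}(tP+N\eta)+|\Phi|N\bigl(\eta+w2^{-q}\sigma^{-2}P\bigr)\le N^{-1/2}P+N^3\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
The two stages together define a continuous, piecewise polynomial function $P$ on $[0,2]$, with $P(0)=P_{\rm real}$ and $P(2)=P_{\rm ideal}$. Let $\varepsilon=N^{-1/2}$. By Claims~\ref{claim:stage1} and~\ref{claim:stage2} we have $|P'|\le\varepsilon P+N^3\eta$. Gr\"onwall's inequality now gives
\[
|P(2)-P(0)|\le\frac{\exp(2\varepsilon)-1}{\varepsilon}\bigl(\varepsilon P(0)+N^3\eta\bigr)\le N^{-1/3}P(0)+2^{-B}.\qedhere
\]
\end{proof}

\begin{thebibliography}{AGGM06}

\bibitem[AGGM06]{AGGM06} A.~Akavia, O.~Goldreich, S.~Goldwasser, and D.~Moshkovitz. On basing one-way functions on NP-hardness. In \emph{STOC}, 2006. Erratum in \emph{STOC}, 2010.

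\bibitem[BB15]{BB15} A.~Bogdanov and C.~Brzuska. On basing size-verifiable one-way functions on NP-hardness. In \emph{TCC}, 2015.

\bibitem[BGS75]{BGS75} T.~Baker, J.~Gill, and R.~Solovay. Relativizations of the P =? NP question. \emph{SIAM J. Comput.}, 4(4), 1975.

\bibitem[BT06]{BT06} A.~Bogdanov and L.~Trevisan. On worst-case to average-case reductions for NP problems. \emph{SIAM J. Comput.}, 36(4), 2006. Preliminary version in \emph{FOCS}, 2003.

\bibitem[FF93]{FF93} J.~Feigenbaum and L.~Fortnow. Random-self-reducibility of complete sets. \emph{SIAM J. Comput.}, 22(5), 1993.

\bibitem[FFLS94]{FFLS94} J.~Feigenbaum, L.~Fortnow, C.~Lund, and D.~Spielman. The power of adaptiveness and additional queries in random-self-reductions. \emph{Computational Complexity}, 4, 1994.

\bibitem[GHL$^+$26]{GHL26} H.~Goldberg, J.~Hu, Z.~Lu, J.~Lyu, and I.~C. Oliveira. The gap between average-case and worst-case complexity. arXiv:2610.19162, 2026.

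\bibitem[Gol01]{Gol01} O.~Goldreich. \emph{Foundations of Cryptography: Basic Tools}. Cambridge University Press, 2001.

\bibitem[GS86]{GS86} S.~Goldwasser and M.~Sipser. Private coins versus public coins in interactive proof systems. In \emph{STOC}, 1986.

\bibitem[H\aa s86]{Has86} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. In \emph{STOC}, 1986.

\bibitem[Hir18]{Hir18} S.~Hirahara. Non-black-box worst-case to average-case reductions within NP. In \emph{FOCS}, 2018.

\bibitem[HK13a]{HK13a} T.~Holenstein and R.~K\"unzler. A protocol for generating random elements with their probabilities. arXiv preprint, December 2013.

\bibitem[HK13b]{HK13b} T.~Holenstein and R.~K\"unzler. A new view on worst-case to average-case reductions for NP problems. arXiv:1312.2490, 2013.

\bibitem[HMX10]{HMX10} I.~Haitner, M.~Mahmoody, and D.~Xiao. A new sampling protocol and applications to basing cryptographic primitives on the hardness of NP. In \emph{CCC}, 2010.

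\bibitem[Imp11]{Imp11} R.~Impagliazzo. Relativized separations of worst-case and average-case complexities for NP. In \emph{CCC}, 2011.

\bibitem[MX10]{MX10} M.~Mahmoody and D.~Xiao. On the power of randomized reductions and the checkability of SAT. In \emph{CCC}, 2010.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[PPZ99]{PPZ99} R.~Paturi, P.~Pudl\'ak, and F.~Zane. Satisfiability coding lemma. \emph{Chicago J. Theoret. Comput. Sci.}, 1999.

\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. In \emph{CRYPTO}, 2007.

\bibitem[Wat12]{Wat12} T.~Watson. Relativized worlds without worst-case to average-case reductions for NP. \emph{ACM Trans. Comput. Theory}, 4(3), 2012.

\bibitem[Yao82]{Yao82} A.~C. Yao. Theory and applications of trapdoor functions. In \emph{FOCS}, 1982.

\end{thebibliography}

\end{document}
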